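\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\dem}{\noindent {\bf Proof : }}
\newcommand{\findem}{\hfill$\square$\par\medskip}
\newcommand{\mb}{\medskip\noindent}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\tilde p}
\newcommand{\tq}{\tilde q}

\title{Maximal inequalities for dual Sobolev spaces: necessary and sufficient conditions, and applications to interpolation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterize the doubling Riemannian manifolds on which the norm of $W^{-1,p}$ is controlled by the $L^p$ norm of Bernicot's maximal function $M_{S,s}$, for all $1<s<p<\infty$, and we show that this property is open in $p$. For $s=2$ and under a Gaussian upper bound, it is equivalent to the reverse Riesz inequality in $L^{p'}$. On an arbitrary complete manifold, we give necessary and sufficient conditions for the reverse Riesz inequality and for the real interpolation of Sobolev spaces. Examples show that the set of exponents $p'$ at which these properties fail can be any compact subset of $(1,\infty)$, or of $(1,2)$ for the reverse Riesz inequality.
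\end{abstract}

\mb {\bf Key-words~:} Maximal inequalities, Sobolev spaces, reverse Riesz inequality, Lusin approximation, interpolation.

\mb {\bf MSC~:} 46E35-42B25-46B70-58J35.

\tableofcontents

\bigskip\noindent
On a doubling manifold $M$, the $L^p$ norm of a function can be read from its local $L^s$ averages, $s<p$. In \cite{B}, F.~Bernicot looked for the same description of the dual Sobolev norms, by means of the operator
$$ M_{S,s}f(x):=\sup_{Q\ \textrm{ball},\ Q\ni x}\ \mu(Q)^{-1/s}\,\|f\|_{W^{-1,s}(Q)}. $$
For $1<s<p<\infty$ it is bounded from $W^{-1,p}$ to $L^p$. The problem is the opposite inequality
\begin{equation*}\tag{$Max_{s,p}$}
\|f\|_{W^{-1,p}}\lesssim \|M_{S,s}f\|_{L^p},\qquad f\in W^{-1,p}.
\end{equation*}
The main result of \cite{B} (Theorem 2.14, stated for a larger variant of $M_{S,s}$) derives it from four assumptions: the reverse Riesz inequality $(nhRR_{p'})$, the Riesz inequality $(nhR_{s'})$, and off-diagonal estimates for the heat semigroup and for its gradient. That paper leaves two questions open. Is the inequality true in general? Which conditions are necessary and sufficient for Sobolev spaces to interpolate?

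\mb We answer both. The first question has a negative answer, and the following two properties describe what is needed. For $1<q<\sigma<\infty$, we say that $M$ has the {\em Lusin property} $(Lu_{q,\sigma})$ if for all $g\in W^{1,q}$ and $\lambda>0$ there is $h\in W^{1,\sigma}$ with
\begin{equation*}\tag{$Lu_{q,\sigma}$}
\mu(g\neq h)+\lambda^{-\sigma}\|h\|_{W^{1,\sigma}}^\sigma\lesssim \lambda^{-q}\|g\|_{W^{1,q}}^q .
\end{equation*}
The {\em localization property} allows one to pass from balls to arbitrary sets. It requires that for $f\in W^{-1,p}$ and $u\in W^{1,s'}$ with $\mu(u\neq0)<\infty$,
\begin{equation*}\tag{$Loc_{s,p}$}
|\langle f,u\rangle|\lesssim \mu(u\neq 0)^{\frac1s-\frac1p}\,\|u\|_{W^{1,s'}}\,\|M_{S,s}f\|_{L^p}.
\end{equation*}

\begin{thm}\label{thm:max} Let $M$ be a complete non-compact doubling manifold and $1<s<p<\infty$. The following are equivalent:
\begin{itemize}
\item[(i)] $(Max_{s,p})$ holds;
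\item[(ii)] $(Lu_{p',s'})$ and $(Loc_{s,p})$ hold;
\item[(iii)] $(Max_{s,\tp})$ holds for every $\tp$ in a neighbourhood of $p$.
\end{itemize}
Moreover $(Loc_{s,p})$ follows from the Faber-Krahn inequality $(FK_{s'})$ of Definition \ref{df:FK}.
\end{thm}

The Lusin property turns out to be the geometric content of the reverse Riesz inequality. No doubling is needed here. We write $L=I+\Delta$.

\begin{thm}\label{thm:RR} Let $M$ be a complete manifold and $1<q<2$. The following are equivalent:
\begin{itemize}
\item[(i)] $(Lu_{q,2})$ holds;
\item[(ii)] $\|L^{1/2}g\|_{L^{q,\infty}}\lesssim\|g\|_{W^{1,q}}$ for $g\in C_0^\infty$;
\item[(iii)] $\|L^{1/2}g\|_{L^{r}}\lesssim\|g\|_{W^{1,r}}$ for $g\in C_0^\infty$ and every $r$ in a neighbourhood of $q$.
\end{itemize}
\end{thm}

In particular, on a doubling manifold with a Gaussian upper bound, $(Max_{2,p})$ is {\em equivalent} to $(nhRR_{p'})$. Corollary \ref{cor:main} gives the version for general $s$, which contains the theorem of \cite{B}.

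\mb For $1\leq p_0<q<p_1<\infty$ and $\frac1q=\frac{1-\theta}{p_0}+\frac\theta{p_1}$, consider now the identity
\begin{equation*}\tag{$I_{p_0,q,p_1}$}
\left(W^{1,p_0},W^{1,p_1}\right)_{\theta,q}=W^{1,q}.
\end{equation*}

\begin{thm}\label{thm:int} Let $M$ be a complete manifold. Then $(I_{p_0,q,p_1})$ holds if and only if, for every $\lambda>0$, each $g\in W^{1,q}$ can be written $g=b+h$ with
$$ \lambda^{-p_0}\|b\|_{W^{1,p_0}}^{p_0}+\lambda^{-p_1}\|h\|_{W^{1,p_1}}^{p_1}\lesssim\lambda^{-q}\|g\|_{W^{1,q}}^q. $$
The set of such $q\in(p_0,p_1)$ is open. The identity holds as soon as $(Lu_{q,\sigma})$ holds for some $\sigma\geq p_1$. For $p_1\leq2$, it therefore follows from the weak type inequality (ii) of Theorem \ref{thm:RR} alone.
\end{thm}

These statements cannot be simplified in the ways one might hope.

\begin{thm}\label{thm:ex} There are complete non-compact doubling manifolds with the following properties.
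\begin{itemize}
\item[(1)] Given a non-empty compact set $K\subset(1,\infty)$: each of $(Max_{s,q'})$, $(I_{p_0,q,p_1})$ and, for $q<2$, $(nhRR_q)$ holds if and only if $q\notin K$, whatever the admissible $s,p_0,p_1$.
\item[(2)] $(I_{p_0,q,p_1})$ holds for all $1<p_0<q<p_1<\infty$, but $(nhRR_q)$ fails for $1<q<3/2$.
\item[(3)] $(nhRR_q)$ holds for all $q\in(1,\infty)$, but $(Max_{2,p})$ fails for all $p>2$.
\end{itemize}
\end{thm}

\mb Sufficient conditions for interpolation were obtained by N.~Badr \cite{Ba} and by N.~Badr and F.~Bernicot \cite{BB}, from doubling and Poincar\'e or pseudo-Poincar\'e inequalities. They rest on the Calder\'on-Zygmund decomposition of P.~Auscher \cite{A1}, which also gives reverse Riesz inequalities \cite{AC}. R.~Chen, R.~Jiang, B.~Li and H.-Q.~Li \cite{CJLL} recently proved that the Riesz transform is bounded on $L^p$, $1<p\leq2$, on every complete non-compact manifold. By duality, $(nhRR_q)$ always holds for $q\geq2$. For $q<2$ the reverse inequality can fail, as on Vicsek manifolds \cite{CCFR}, and D.~He \cite{He2} gave a sufficient condition in terms of a Hardy inequality at the curvature scale. Failure at one critical exponent was known for interpolation on a double cone \cite{AB} and for the reverse inequality for Grushin operators \cite{He1}.

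\mb Our proofs borrow three ideas. Averaging truncations over many levels comes from S.~Keith and X.~Zhong \cite{KZ}; the resulting openness is in the spirit of Shneiberg's theorem \cite{Sh}. The commutator estimate in Subsection \ref{sub:char} is of the kind found in \cite{RW,IS}. The obstacle decomposition in Proposition \ref{prop:obstacle} is that of Y.~Ouyang, D.~Spector and C.~Stockdale \cite{OSS}, in the form given in \cite{CJLL}.

\section{Preliminaries}

The manifold $M$ is always complete, connected and without boundary, with distance $d$, measure $\mu$ and non-negative Laplacian $\Delta$. Balls $Q=Q(x,r)$ are open and functions are real-valued. We write $u\lesssim v$ for $u\leq Cv$, $u\simeq v$ for the two-sided estimate, and $\|\cdot\|_r$ for the norm of $L^r$. We set
$$ Du:=(u,\nabla u),\qquad |Du|^2:=u^2+|\nabla u|^2,\qquad \|u\|_{W^{1,r}}:=\|Du\|_r. $$
By completeness, $C_0^\infty$ is dense in $W^{1,r}$ for $1\leq r<\infty$. Recall that $Du=0$ almost everywhere on $\{u=0\}$. For an open set $O$,
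$$ \|f\|_{W^{-1,s}(O)}:=\sup\left\{\langle f,\varphi\rangle,\ \varphi\in C_0^\infty(O),\ \|D\varphi\|_{s'}\leq1\right\}. $$
By the Hahn-Banach theorem, each $f\in W^{-1,p}$ is of the form $f=D^*\psi$, that is $\langle f,u\rangle=\int\psi\cdot Du\,d\mu$, with $\|\psi\|_p=\|f\|_{W^{-1,p}}$.

\subsection{Doubling and coverings}

The manifold is {\em doubling} if $\mu(Q(x,2r))\lesssim\mu(Q(x,r))$ for all $x$ and $r$. In that case $\mu(M)=\infty$ when $M$ is non-compact. The uncentered maximal operator $M_{HL}$ is of weak type $(1,1)$, so $M_{HL,s}\psi:=(M_{HL}|\psi|^s)^{1/s}$ is of weak type $(s,s)$ and bounded on $L^p$ for $p>s$. Clearly $M_{S,s}(D^*\psi)\leq M_{HL,s}\psi$. We use the Whitney covering in the following standard form (see \cite{CW}).

\begin{lem}\label{lem:whitney} Let $M$ be doubling and let $\rho\geq0$ be $1$-Lipschitz. There are balls $Q_i=Q(x_i,r_i)$, $r_i=\rho(x_i)/10>0$, with bounded overlap, and Lipschitz functions $\chi_i\geq0$ compactly supported in $Q_i$, such that $\sum_i\chi_i=\ind_{\{\rho>0\}}$ and $|\nabla\chi_i|\lesssim1/r_i$. The constants depend only on the doubling constant.
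\end{lem}

\subsection{Riesz and Faber-Krahn inequalities}

The operator $L^{1/2}$ has domain $W^{1,2}$ in $L^2$, and $\|L^{1/2}u\|_2=\|Du\|_2$. By subordination, $P_t:=e^{-tL^{1/2}}$ is a symmetric sub-Markovian semigroup and $L^{-1/2}$ is a contraction of every $L^r$.

\begin{df} We say that $(nhR_\sigma)$ holds if $\|DL^{-1/2}v\|_\sigma\lesssim\|v\|_\sigma$, and that $(nhRR_q)$ holds if $\|L^{1/2}g\|_q\lesssim\|Dg\|_q$ for $g\in C_0^\infty$. The {\em weak form} of $(nhRR_q)$ has the norm of $L^{q,\infty}$ on the left-hand side.
\end{df}

\begin{df}\label{df:FK} We say that $(FK_\sigma)$ holds if for every $\eps>0$ there is $\delta>0$ such that
$$ \|u\|_\sigma\leq\eps r\|Du\|_\sigma $$
whenever $u\in W^{1,\sigma}$ is supported in a ball $Q$ of radius $r\leq1$ and $\mu(u\neq0)\leq\delta\mu(Q)$.
\end{df}

This is a local and qualitative form of the relative Faber-Krahn inequality. Applying it to $|u|^{\sigma/q}$ shows that $(FK_q)$ implies $(FK_\sigma)$ for $\sigma\geq q$.

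\subsection{A summation lemma}

We use the convention $t^0:=\ind_{\{t>0\}}$. We call $(a,q,\sigma)$ {\em admissible} if $1<q<\sigma<\infty$ and $a\in\{0\}\cup[1,q)$.

\begin{lem}\label{lem:sum} If $(a,q,\sigma)$ is admissible and $t_j\geq0$, then
$$ \Big(\sum_{j\in\Z}2^jt_j\Big)^q\lesssim\sum_{j\in\Z}2^{jq}\left(t_j^a+t_j^\sigma\right). $$
\end{lem}

\dem Let $A^q$ be the right-hand side. For $2^j\leq A$ use $t_j\leq(A2^{-j})^{q/\sigma}$. For $2^j>A$, either $a=0$ and $t_j=0$, or $t_j\leq(A2^{-j})^{q/a}$. Both geometric series are bounded by $CA$. \findem

\section{Maximal characterization of dual Sobolev spaces}

\subsection{Self-improvement of approximation properties.}

In this subsection $M$ need not be doubling. Let $N_a(u):=\int|Du|^a\,d\mu$, so that $N_0(u)=\mu(u\neq0)$.

\begin{df} For $(a,q,\sigma)$ admissible and $\lambda>0$, set
$$ E_\lambda(g)=E^{a,\sigma}_\lambda(g):=\inf_{g=b+h}\ \lambda^{-a}N_a(b)+\lambda^{-\sigma}N_\sigma(h), $$
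where $b,h\in W^{1,1}_{loc}$. We say that $(S_{a,q,\sigma})$ holds if $E_\lambda(g)\lesssim\lambda^{-q}N_q(g)$ for all $g\in W^{1,q}$ and $\lambda>0$.
\end{df}

Thus $(S_{0,q,\sigma})$ is $(Lu_{q,\sigma})$, and $(S_{p_0,q,p_1})$ is the condition in Theorem \ref{thm:int}. The functional is non-increasing in $\lambda$ and positive for $g\neq0$. It satisfies $E_{t\lambda}(tg)=E_\lambda(g)$ and $E_\lambda(g_1+g_2)\lesssim E_\lambda(g_1)+E_\lambda(g_2)$.

\begin{lem}\label{lem:dense} Suppose that $E_\lambda(u)\lesssim\lambda^{-q}$ for all $\lambda$ and all $u$ in a set $\mathcal B\subset W^{1,q}$ whose closure contains the unit ball. Then $(S_{a,q,\sigma})$ holds. In particular it suffices to test $(S_{a,q,\sigma})$ on $C_0^\infty$.
\end{lem}

\dem A function $g$ of the unit ball is a sum $\sum_{i\geq0}2^{-i}u_i$ with $u_i\in\mathcal B$. Write $u_i=b_i+h_i$ with $N_a(b_i)\lesssim(2^i\lambda)^{a-q}$ and $N_\sigma(h_i)\lesssim(2^i\lambda)^{\sigma-q}$. Summing geometric series, $h=\sum2^{-i}h_i$ and $b=\sum2^{-i}b_i$ satisfy $N_\sigma(h)\lesssim\lambda^{\sigma-q}$ and $N_a(b)\lesssim\lambda^{a-q}$. \findem

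The next proposition turns a weak type estimate at one exponent into a strong type estimate at all nearby exponents.

\begin{prop}\label{prop:self} Assume $(S_{a,q,\sigma})$. There are $\eta>0$ and $C$ such that for $|r-q|\leq\eta$ and $g\in C_0^\infty$,
$$ \sum_{k\in\Z}2^{kr}E_{2^k}(g)\leq C\|Dg\|_r^r. $$
In particular $(S_{a,r,\sigma})$ holds for these $r$.
\end{prop}

\dem Let $g\neq0$ and $e_j:=E_{2^j}(g)$. Since $e_j\leq\min(2^{-ja}N_a(g),2^{-j\sigma}N_\sigma(g))$, the sum $S_r:=\sum_j2^{jr}e_j$ is finite for $a<r<\sigma$. Choose $g=b_j+h_j$ such that
$$ \Theta_j:=|2^{-j}Db_j|^a+|2^{-j}Dh_j|^\sigma\qquad\textrm{satisfies}\qquad\int\Theta_j\,d\mu\leq2e_j. $$
We compare $Dh_j$ with the plain truncation of $Dg$. Put
$$ t_j:=2^{-j}\left|Dh_j-\ind_{\{|Dg|\leq2^j\}}Dg\right|. $$
Where $|Dg|\leq2^j$, we have $t_j=|2^{-j}Db_j|\leq1+|2^{-j}Dh_j|$. Where $|Dg|>2^j$, we have $t_j=|2^{-j}Dh_j|$ and $\Theta_j\gtrsim1$. In both cases
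\begin{equation}\label{eq:tj} t_j^a+t_j^\sigma\lesssim\Theta_j. \end{equation}
Let $n$ be a large integer; the implicit constants below do not depend on it. Set
$$ v_k:=\frac1n\sum_{i=n}^{2n-1}(h_{k+i}-h_{k-i}),\qquad\textrm{so that}\qquad g-v_k=\frac1n\sum_{i=n}^{2n-1}(b_{k+i}+h_{k-i}). $$
The second formula gives, with $c=\min(q-a,\sigma-q)$,
$$ 2^{kq}E_{2^k}(g-v_k)\lesssim 2^{kq}\sum_{i=n}^{2n-1}\left(2^{ia}e_{k+i}+2^{-i\sigma}e_{k-i}\right)\leq2^{-cn}\sum_{|j-k|<2n}2^{jq}e_j. $$
Let $X_k:=\{2^{k-2n}<|Dg|\leq2^{k+2n}\}$. The first formula gives
$$ |Dv_k|\leq|Dg|\ind_{X_k}+\frac1n\sum_{|j-k|<2n}2^jt_j. $$
By Lemma \ref{lem:sum} and (\ref{eq:tj}), $v_k\in W^{1,q}$, and by $(S_{a,q,\sigma})$
$$ 2^{kq}E_{2^k}(v_k)\lesssim N_q(v_k)\lesssim\int_{X_k}|Dg|^q\,d\mu+n^{-q}\sum_{|j-k|<2n}2^{jq}e_j. $$
Now let $|r-q|\leq1/n$. Add the two estimates, multiply by $2^{k(r-q)}$ and sum over $k$. This weight varies by a bounded factor when $k$ moves by $2n$, and each point belongs to at most $4n$ sets $X_k$. Hence
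$$ S_r\lesssim n\|Dg\|_r^r+n\left(n^{-q}+2^{-cn}\right)S_r. $$
As $q>1$, the last term can be absorbed when $n$ is large. The final assertion follows from the monotonicity of $E_\lambda$ and Lemma \ref{lem:dense}. \findem

\begin{lem}\label{lem:blocks} Let $g\in C_0^\infty$ and $m_j:=E^{0,\sigma}_{2^j}(g)$. Then $g=\sum_{j\in\Z}u_j$, with convergence in $W^{1,r}$ for $1\leq r<\sigma$, where
\begin{equation}\label{eq:blocks} \mu(u_j\neq0)\lesssim m_j,\qquad\|Du_j\|_r\lesssim2^jm_j^{1/r}\quad(1\leq r\leq\sigma). \end{equation}
Consequently $(Lu_{q,\sigma})$ implies $(S_{a,q,\tau})$ for all admissible $(a,q,\tau)$ with $\tau\leq\sigma$.
\end{lem}

\dem Take $b_j,h_j$ as above, with $a=0$, and $u_j:=h_{j+1}-h_j=b_j-b_{j+1}$. Then (\ref{eq:blocks}) holds for $r=\sigma$, and for smaller $r$ by H\"older's inequality. As $j\to+\infty$, $N_\sigma(b_j)$ is bounded and $N_0(b_j)\to0$. As $j\to-\infty$, $N_0(h_j)$ is bounded and $N_\sigma(h_j)\to0$. This gives the convergence. Under $(Lu_{q,\sigma})$ we have $m_j\lesssim2^{-jq}N_q(g)$. For $\lambda\simeq2^k$, take $b=\sum_{j\geq k}u_j$ and $h=\sum_{j<k}u_j$, and sum (\ref{eq:blocks}). \findem

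\subsection{The necessary and sufficient condition.}\label{sub:char}

Here $M$ is doubling, $q:=p'$, $\sigma:=s'$ and $F:=M_{S,s}f$. We prove the equivalences in Theorem \ref{thm:max}. The implication (iii)$\Rightarrow$(i) is trivial.

\mb {\bf Proof of (i)$\Rightarrow$(ii) : } Property $(Loc_{s,p})$ follows from $(Max_{s,p})$ and H\"older's inequality. To obtain the Lusin property, let $\mathcal A$ be the set of finite sums $u=\sum_ia_ig_i$ with
$$ a_i\geq0,\quad g_i\in C_0^\infty(Q_i),\quad\|Dg_i\|_\sigma\leq\mu(Q_i)^{1/\sigma},\quad\Big\|\sum_ia_i\ind_{Q_i}\Big\|_q\leq1, $$
where the $Q_i$ are balls. This set is convex and symmetric.

We first claim that $\|F\|_p\lesssim\sup_{u\in\mathcal A}\langle f,u\rangle$ for $f\in W^{-1,p}$. Let $k\in\Z$. By Vitali's lemma there is a finite family $\mathcal Q_k$ of disjoint balls contained in $\{F>2^k\}$, of total measure $\gtrsim\mu(F>2^k)$, each carrying a function $g_Q\in C_0^\infty(Q)$ with $\|Dg_Q\|_\sigma\leq\mu(Q)^{1/\sigma}$ and $\langle f,g_Q\rangle>2^k\mu(Q)$. Put
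$$ u:=\sum_{|k|\leq N}2^{k(p-1)}\sum_{Q\in\mathcal Q_k}g_Q. $$
For $N$ large, $\langle f,u\rangle\gtrsim\|F\|_p^p$. On the other hand $\sum_k2^{k(p-1)}\ind_{\{F>2^k\}}\lesssim F^{p-1}$, so $u\in C\|F\|_p^{p-1}\mathcal A$. This proves the claim.

By $(Max_{s,p})$ and the Hahn-Banach theorem, the closure of a multiple of $\mathcal A$ contains the unit ball of $W^{1,q}$. By Lemma \ref{lem:dense}, it remains to prove $E_\lambda^{0,\sigma}(u)\lesssim\lambda^{-q}$ for $u=\sum a_ig_i\in\mathcal A$. Let $G:=\sum a_i\ind_{Q_i}$. Call $i$ good if $G\leq\lambda$ on at least half of $Q_i$, and let $h$ be the sum of the good terms. Then $u=h$ outside $\{M_{HL}\ind_{\{G>\lambda\}}>1/2\}$, a set of measure $\lesssim\lambda^{-q}$. Let $\|\varphi\|_s=1$. By the weak type of $M_{HL,s}$ and since $s>1$, we have $\int_XM_{HL,s}\varphi\,d\mu\lesssim\mu(X)^{1/\sigma}$ for every set $X$. Therefore
\begin{align*}
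\int|Dh|\,|\varphi|\,d\mu&\leq\sum_{i\ \textrm{good}}a_i\,\mu(Q_i)\inf_{Q_i}M_{HL,s}\varphi\leq2\int_{\{G\leq\lambda\}}G\,M_{HL,s}\varphi\,d\mu\\
&\lesssim\int_0^\lambda\mu(G>t)^{1/\sigma}\,dt\lesssim\lambda^{1-q/\sigma}.
\end{align*}
Thus $N_\sigma(h)\lesssim\lambda^{\sigma-q}$. \findem

\noindent {\bf Proof of (ii)$\Rightarrow$(iii) : } Fix $\gamma\in(0,1)$ with $s_1:=s(1+\gamma)<p$. Let $n$ be a large integer, $|\tp-p|\leq1/n$ and $\tq:=\tp'$. Only the constants written $C_n$ depend on $n$. Let $f=D^*\psi$ with $\|\psi\|_{\tp}=\|f\|_{W^{-1,\tp}}=1$. We have to bound $\|F\|_{\tp}$ from below.

Let $g\in C_0^\infty$ with $\|Dg\|_{\tq}=1$ and write $g=\sum u_j$ as in Lemma \ref{lem:blocks}. By Proposition \ref{prop:self}, $\sum2^{j\tq}m_j\lesssim1$. Set $\alpha_j:=2^{j(\tq-1)}$. For $r\in\{s,p\}$ we have $2^jm_j^{1/r'}=(2^{j\tq}m_j)^{1/r'}\alpha_j^{(\tp-r)/r}$, so for any $y_j\geq0$
\begin{equation}\label{eq:holder} \sum_j2^jm_j^{1/r'}y_j\lesssim\Big(\sum_j\alpha_j^{\tp-r}y_j^r\Big)^{1/r}. \end{equation}
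We pair $u_j$ with the part of $f$ which lives near the level $\alpha_j$. Let $\phi(y):=\min(1,(2-|y|)_+)$ and
$$ \phi_j(t):=\phi\Big(\frac1n\log_2\frac t{\alpha_j}\Big),\qquad f_j:=D^*\big(\phi_j(|\psi|)\psi\big)\in W^{-1,p}. $$
The function $\phi_j$ equals $1$ on $[2^{-n}\alpha_j,2^n\alpha_j]$ and vanishes outside $(4^{-n}\alpha_j,4^n\alpha_j)$. By (\ref{eq:blocks}) and (\ref{eq:holder}) with $r=s$, there is $c>0$ such that
\begin{equation}\label{eq:tails}
\sum_j|\langle f-f_j,u_j\rangle|\lesssim2^{-n}\sum_j\alpha_j2^jm_j+\Big(\sum_j\alpha_j^{\tp-s}\int_{\{|\psi|>2^n\alpha_j\}}|\psi|^s\,d\mu\Big)^{1/s}\lesssim2^{-cn}.
\end{equation}
By $(Loc_{s,p})$, (\ref{eq:blocks}) and (\ref{eq:holder}) with $r=p$,
\begin{equation}\label{eq:mainterm}
\sum_j|\langle f_j,u_j\rangle|\lesssim\Big(\int\sum_j\alpha_j^{\tp-p}(M_{S,s}f_j)^p\,d\mu\Big)^{1/p}.
\end{equation}

We now estimate $M_{S,s}f_j$ pointwise. Let $A:=M_{HL,s_1}\psi$, so that $\|A\|_{\tp}\lesssim1$. Fix $x$ and a ball $Q\ni x$, and let $\kappa:=\mu(Q)^{-1/s_1}\|\psi\|_{L^{s_1}(Q)}\leq A(x)$. We may assume $\kappa>0$. Write
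$$ f_j=\phi_j(\kappa)f+D^*\big((\phi_j(|\psi|)-\phi_j(\kappa))\psi\big). $$
The contribution of the first term to $\mu(Q)^{-1/s}\|f_j\|_{W^{-1,s}(Q)}$ is at most
$$ \phi_j(\kappa)\min(F(x),\kappa)\leq\left(4^n\alpha_jF(x)\right)^{1/2}\ind_{\{\alpha_j\leq4^nA(x)\}}. $$
For the second term we use, for $t>0$,
$$ n\,t\,|\phi_j(t)-\phi_j(\kappa)|\lesssim
\begin{cases}
t\,|\log(t/\kappa)|\lesssim\kappa+\kappa^{-\gamma}t^{1+\gamma}&\textrm{in all cases},\\
t\log_+(4^n\alpha_j/t)\lesssim4^n\alpha_j&\textrm{if }\kappa\geq4^n\alpha_j,\\
t\log_+(4^nt/\alpha_j)\lesssim(4^n/\alpha_j)^\gamma t^{1+\gamma}&\textrm{if }\kappa\leq4^{-n}\alpha_j.
\end{cases} $$
Take $t=|\psi|$ and average in $L^s(Q)$. The contribution of the second term is then $\lesssim\frac1n\min\{\kappa,\,4^n\alpha_j,\,(4^n/\alpha_j)^\gamma\kappa^{1+\gamma}\}$, which increases with $\kappa$. Altogether
$$ M_{S,s}f_j\lesssim(4^n\alpha_jF)^{1/2}\ind_{\{\alpha_j\leq4^nA\}}+\frac An\,\omega_j,\qquad\omega_j:=\min\Big\{1,\frac{4^n\alpha_j}A,\Big(\frac{4^nA}{\alpha_j}\Big)^\gamma\Big\}. $$
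At each point, $\omega_j=1$ for $O(n)$ indices $j$, and for these $(\alpha_j/A)^{\tp-p}\leq4$. Outside this range $\omega_j^p$ decays geometrically, much faster than $\alpha_j^{\tp-p}$ can grow. Hence
$$ \sum_j\alpha_j^{\tp-p}(M_{S,s}f_j)^p\leq C_nF^{p/2}A^{\tp-p/2}+Cn^{1-p}A^{\tp}. $$
We integrate, use H\"older's inequality, and add (\ref{eq:tails}) to (\ref{eq:mainterm}). Taking the supremum over $g$, we get
$$ 1\leq C_n\|F\|_{\tp}^{1/2}+C\left(n^{1/p-1}+2^{-cn}\right). $$
Fixing $n$ large enough gives $\|F\|_{\tp}\gtrsim1$. \findem

\subsection{Hypotheses giving localization and the Lusin property.}

We start with the last assertion of Theorem \ref{thm:max}.

\begin{prop}\label{prop:loc} On a non-compact doubling manifold, $(FK_{s'})$ implies $(Loc_{s,p})$ for all $p>s$.
\end{prop}

\dem Let $\sigma=s'$, $u\in W^{1,\sigma}$ and $\Omega:=\{u\neq0\}$, of finite measure. For a small $\delta_1$ set $U:=\{M_{HL}\ind_\Omega>\delta_1\}$ and $\rho:=d(\cdot,U^c)$. Then $\mu(U)\lesssim\mu(\Omega)/\delta_1$, and $u=0$ almost everywhere outside $U$. We claim the Hardy inequality
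\begin{equation}\label{eq:hardy} \|u/\rho\|_{L^\sigma(U)}\lesssim\|Du\|_\sigma. \end{equation}
Apply Lemma \ref{lem:whitney} to $\rho+t$, with $t>0$. Each ball $20Q_i$ meets $U^c$, so $\mu(\Omega\cap Q_i)\leq C\delta_1\mu(Q_i)$. Given $\eps\in(0,1)$, we choose $\delta_1$ so that $(FK_\sigma)$ applies to $\chi_iu$ whenever $r_i\leq1$. This gives
$$ \|\chi_iu/r_i\|_\sigma\lesssim\|Du\|_{L^\sigma(Q_i)}+\eps\|u/r_i\|_{L^\sigma(Q_i)}, $$
an estimate which is trivial when $r_i>1$. By bounded overlap,
$$ \|u/(\rho+t)\|_\sigma\leq C\|Du\|_\sigma+C\eps\|u/(\rho+t)\|_\sigma, $$
where $C$ depends neither on $\eps$ nor on $t$. We fix $\eps$ small, absorb the last term, which is finite, and let $t\to0$. This proves (\ref{eq:hardy}).

Now apply Lemma \ref{lem:whitney} to $\rho$. By (\ref{eq:hardy}), $\sum_i\|D(\chi_iu)\|_\sigma^\sigma\lesssim\|Du\|_\sigma^\sigma$. So $u=\sum\chi_iu$ converges in $W^{1,\sigma}$, and also in $W^{1,p'}$ since $\mu(U)<\infty$. By definition $\|f\|_{W^{-1,s}(Q_i)}\leq\|M_{S,s}f\|_{L^s(Q_i)}$. Therefore
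$$ |\langle f,u\rangle|\lesssim\|M_{S,s}f\|_{L^s(U)}\|Du\|_\sigma, $$
and H\"older's inequality concludes. \findem

The next two propositions hold on every complete manifold.

\begin{prop}\label{prop:obstacle} Let $1<q<\sigma<\infty$. Then $(nhR_\sigma)$ and the weak form of $(nhRR_q)$ imply $(Lu_{q,\sigma})$.
\end{prop}

\dem Let $g\in C_0^\infty$ with $\|Dg\|_q=1$, and $v:=L^{1/2}g$. For $\eps>0$ let $\beta(t):=\max(-\lambda,\min(\lambda,t/\eps))$. The map $t\mapsto t-\eps\beta(t)$ is $1$-Lipschitz and $L\geq1$, so
$$ b\mapsto(I+\eps L^{1/2})^{-1}\big(\eps v+b-\eps\beta(b)\big) $$
is a strict contraction of $L^2$. Its fixed point $b\in W^{1,2}$ solves $L^{1/2}b+\nu=v$, where $\nu:=\beta(b)$.

Let $\zeta$ be a non-decreasing Lipschitz function with $\zeta(0)=0$, and let $Z$ be its primitive vanishing at $0$. By convexity and Jensen's inequality,
$$ \int\zeta(b)(b-P_tb)\,d\mu\geq\int\big(Z(b)-Z(P_tb)\big)\,d\mu\geq0. $$
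Hence $\langle L^{1/2}b,\zeta(b)\rangle\geq0$, that is $\int\nu\zeta(b)\leq\int v\zeta(b)$. Letting $\zeta(b)$ tend to $\mathrm{sgn}(b)\ind_{\{|\nu|>t\}}$, we obtain for $0<t<\lambda$
$$ t\,\mu(|\nu|>t)\leq\int_{\{|\nu|>t\}}|v|\,d\mu\lesssim\|v\|_{L^{q,\infty}}\,\mu(|\nu|>t)^{1/q'}. $$
So $\mu(|\nu|>t)\lesssim t^{-q}$. As $|\nu|\leq\lambda$, it follows that $\|\nu\|_\sigma^\sigma\lesssim\lambda^{\sigma-q}$. The function $h_\eps:=g-b=L^{-1/2}\nu$ thus satisfies
$$ N_\sigma(h_\eps)\lesssim\lambda^{\sigma-q},\qquad\mu(|g-h_\eps|>\eps\lambda)\leq\mu(|\nu|>\lambda/2)\lesssim\lambda^{-q}. $$
By Rellich's theorem, along a sequence $\eps\to0$ the functions $h_\eps$ converge to some $h$, weakly in $W^{1,\sigma}$ and almost everywhere. Then $N_\sigma(h)\lesssim\lambda^{\sigma-q}$, and Fatou's lemma gives $\mu(g\neq h)\lesssim\lambda^{-q}$. \findem

\begin{prop}\label{prop:RR} Let $1<q<2$. Then $(Lu_{q,2})$ implies $(nhRR_r)$ for all $r$ near $q$.
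\end{prop}

\dem Let $u\in W^{1,2}$ and suppose that $\Omega:=\{u\neq0\}$ has finite measure. Since $P_t$ is positive and contracts $L^1$,
$$ \int_{\Omega^c}|u-P_tu|\,d\mu\leq\int_{\Omega^c}P_t|u|\,d\mu\leq\int_\Omega(|u|-P_t|u|)\,d\mu. $$
Divide by $t$, use the Cauchy-Schwarz inequality on $\Omega$ and let $t\to0$. Since $\|L^{1/2}|u|\,\|_2=\|Du\|_2$, we obtain
\begin{equation}\label{eq:L1} \|L^{1/2}u\|_1\leq2\mu(\Omega)^{1/2}\|Du\|_2. \end{equation}
Now let $g=\sum u_j\in C_0^\infty$ as in Lemma \ref{lem:blocks}, with $\sigma=2$, and put $t_j:=2^{-j}|L^{1/2}u_j|$. By (\ref{eq:blocks}) and (\ref{eq:L1}), $\int(t_j+t_j^2)\,d\mu\lesssim m_j$. Lemma \ref{lem:sum} and Proposition \ref{prop:self} give, for $r$ near $q$,
$$ \Big\|\sum_j|L^{1/2}u_j|\Big\|_r^r\lesssim\sum_j2^{jr}m_j\lesssim\|Dg\|_r^r. $$
Finally $L^{1/2}g=\sum L^{1/2}u_j$ as distributions, because $L^{1/2}\varphi=L^{-1/2}L\varphi\in L^{r'}$ for $\varphi\in C_0^\infty$. \findem

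Since $(nhR_2)$ always holds, these two propositions prove Theorem \ref{thm:RR}. For the maximal inequality they yield the following.

\begin{cor}\label{cor:main} Let $M$ be non-compact and doubling, and $1<s<p<\infty$.
\begin{itemize}
\item[(1)] Assume $(FK_{s'})$ and, if $s<2$, also $(nhR_{s'})$. Then the weak form of $(nhRR_{p'})$ implies $(Max_{s,\tp})$ for all $\tp$ near $p$.
\item[(2)] If $s\leq2$, then $(Max_{s,p})$ implies $(nhRR_{p'})$, with no further assumption.
\end{itemize}
\end{cor}

\dem (1) Proposition \ref{prop:obstacle} gives $(Lu_{p',\max(2,s')})$, hence $(Lu_{p',s'})$ by Lemma \ref{lem:blocks}. Apply Theorem \ref{thm:max}.

(2) If $p>2$, Theorem \ref{thm:max} and Lemma \ref{lem:blocks} give $(Lu_{p',2})$, and Proposition \ref{prop:RR} applies. If $p\leq2$, the conclusion holds on every complete non-compact manifold by \cite{CJLL}. \findem

\begin{rem}\label{rem:FK} {\rm Let us compare with heat kernel assumptions. Let $1<q<\tau\leq\infty$ and assume $(nhRR_q)$. Assume also that for every $\eps\in(0,1)$,
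\begin{equation}\label{eq:smooth} \|e^{-\eps^2r^2\Delta}u\|_{L^\tau(Q)}\leq C_\eps\,\mu(Q)^{1/\tau-1/q}\|u\|_q \end{equation}
when $u$ is supported in a ball $Q$ of radius $r\leq1$. For $t\leq1$, the operator $(I-e^{-t^2\Delta})L^{-1/2}$ has norm $\lesssim t$ on $L^q$. So if $\mu(u\neq0)\leq\delta\mu(Q)$ and $t=\eps r$,
$$ \|u\|_q\leq\|u-e^{-t^2\Delta}u\|_q+\|e^{-t^2\Delta}u\|_{L^q(\{u\neq0\})}\leq C\eps r\|Du\|_q+C_\eps\delta^{1/q-1/\tau}\|u\|_q. $$
This gives $(FK_q)$, hence $(FK_\sigma)$ for $\sigma\geq q$.

The off-diagonal estimates for the semigroup in \cite[Theorem 2.14]{B} imply (\ref{eq:smooth}) with $q=p'$ and $\tau=s'$: cover $Q$ by balls of radius $\eps r$. Thus Corollary \ref{cor:main} contains that theorem, and the estimates on the gradient of the semigroup are not needed.

The heat kernel bound $p_t(x,x)\lesssim\mu(Q(x,\sqrt t))^{-1}$ for $t\leq1$ implies (\ref{eq:smooth}) with $q=2$ and $\tau=\infty$. Under this bound, $(Max_{2,p})$ and $(nhRR_{p'})$ are therefore equivalent for every $p>2$.}
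\end{rem}

We end with a pointwise criterion, used in Section \ref{sec:ex}. The argument is the classical Lipschitz truncation (compare \cite{BD}). Following \cite{Ha}, we call $G$ a {\em Haj\l asz majorant} of $g$ if $|g|\leq G$ and $|g(x)-g(y)|\leq d(x,y)(G(x)+G(y))$ outside a null set.

\begin{prop}\label{prop:haj} Let $M$ be doubling and let $g\in C_0^\infty$ have a Haj\l asz majorant $G\in L^q$. Then $E^{a,\sigma}_\lambda(g)\lesssim\lambda^{-q}\|G\|_q^q$ for all admissible $(a,q,\sigma)$. If $M$ is non-compact, then also $|\langle f,g\rangle|\lesssim\|G\|_q\|M_{S,s}f\|_{q'}$ for $1<s<q'$ and $f\in W^{-1,q'}$.
\end{prop}

\dem Replacing $G$ by $M_{HL}G$ and averaging over small balls, we may assume that $G$ is lower semicontinuous and that the inequalities hold everywhere. Let $\Omega_j:=\{G>2^j\}$. Extend the restriction of $g$ to $\Omega_j^c$ to a $2^{j+1}$-Lipschitz function $h_j$ bounded by $2^j$. Then $u_j:=h_{j+1}-h_j$ vanishes outside $\Omega_j$, satisfies $|Du_j|\lesssim2^j\ind_{\Omega_j}$, and $g=\sum u_j$ in $W^{1,q}$. So (\ref{eq:blocks}) holds for every $r$ with $m_j=\mu(\Omega_j)$, and the first claim follows as in Lemma \ref{lem:blocks}.

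For the second claim, apply Lemma \ref{lem:whitney} to $\rho=d(\cdot,\Omega_j^c)$. Since $|u_j|\lesssim2^j\rho$, we have $|D(\chi_iu_j)|\lesssim2^j$. Hence $|\langle f,u_j\rangle|\lesssim2^j\int_{\Omega_j}M_{S,s}f\,d\mu$, and summing over $j$ gives $|\langle f,g\rangle|\lesssim\int G\,M_{S,s}f\,d\mu$. \findem

Under an $L^{q_0}$ Poincar\'e inequality one can take $G=CM_{HL,q_0}(Dg)$, see \cite{HK}. Then $(Lu_{q,\sigma})$ holds for $q_0<q<\sigma$, and $(Max_{s,p})$ holds for all $1<s<p<q_0'$, with no assumption on the Riesz transform.

\section{Interpolation of Sobolev spaces.}

No doubling is assumed in this section.

\mb {\bf Proof of Theorem \ref{thm:int} : } Let $X:=(W^{1,p_0},W^{1,p_1})_{\theta,q}$. Interpolation of the map $D$ gives $X\hookrightarrow W^{1,q}$. The power theorem \cite[Theorem 3.11.6]{BL}, after the change of variable $t=\lambda^{p_0-p_1}$, states that
\begin{equation}\label{eq:power} \|g\|_X^q\simeq\int_0^\infty\lambda^{q-1}E_\lambda^{p_0,p_1}(g)\,d\lambda\simeq\sum_{k\in\Z}2^{kq}E_{2^k}^{p_0,p_1}(g). \end{equation}
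So $(I_{p_0,q,p_1})$ implies $(S_{p_0,q,p_1})$. Conversely, assume $(S_{p_0,q,p_1})$. Proposition \ref{prop:self} and (\ref{eq:power}) give $\|g\|_X\lesssim\|g\|_{W^{1,q}}$ on $C_0^\infty$. By density and completeness, $X=W^{1,q}$. The same argument applies to every $r$ near $q$, which proves the openness. The last two assertions follow from Lemma \ref{lem:blocks} and Theorem \ref{thm:RR}. \findem

\begin{rem}{\rm Theorem 0.2 of \cite{B} asserts that on a doubling manifold $(nhRR_r)$ implies $(I_{p_0,q,2})$ for every $q\in(r,2)$. Theorem \ref{thm:int} gives this for $q$ near $r$, including $q=r$, without doubling. The whole range is not true. Take $K=\{3/2\}$ in Theorem \ref{thm:ex} (1): then $(nhRR_{5/4})$ holds and $(I_{p_0,3/2,2})$ fails. The version of that result under a Poincar\'e inequality is not affected.}
\end{rem}

\begin{rem}{\rm The same paper suggests that the reverse Riesz inequality is the natural assumption for interpolation below $2$. Theorems \ref{thm:RR} and \ref{thm:int} give the exact relation. The inequality $(nhRR_q)$ is the endpoint case $a=0$ of the splitting condition $(S_{a,q,2})$, and the cases $a\geq1$ characterize interpolation. By Theorem \ref{thm:ex} (2), the cases $a>1$ do not imply the endpoint.}
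\end{rem}

\section{Examples.}\label{sec:ex}

We prove the three parts of Theorem \ref{thm:ex}.

\subsection{Thin surfaces with necks.}

For $k\in\Z$ let $\eta_k:=(1+|k|)^{-1/2}$. Choose a bounded sequence $d_k>1$ and numbers $\ell_k,\eps_k\in(0,1]$ with $\eta_k\lesssim\ell_k\eps_k$. Let $M:=\R\times(\R/\Z)$ with the metric $dx^2+w(x)^2dy^2$. Here $w$ is smooth and, on the cell $C_k:=\{|x-2k|\leq1\}$,
$$ w\simeq\eta_k\min(1,\rho/\ell_k)^{d_k-1},\qquad\rho:=\min(1,|x-2k|+\ell_k\eps_k). $$
The function $\rho$ is $1$-Lipschitz, it equals $1$ on the boundary of the cells, and $w\lesssim\rho$. Around each point, up to the scale $\rho/2$, the surface is uniformly bi-Lipschitz to a flat cylinder. So balls of radius $r\leq\rho/2$ have measure $\simeq r\min(r,w)$, and larger balls have measure $\simeq\int_{x-r}^{x+r}w$. The measure $w\,dx$ is doubling on $\R$, since it is a truncated power weight in each cell and is comparable to $(1+|x|)^{-1/2}dx$ at large scales. Hence $M$ is complete and doubling.

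For $g\in C_0^\infty$ and any constants $c_k$, the function equal on $C_k$ to
\begin{equation}\label{eq:G} G:=C\left(M_{HL}|Dg|+|g-c_k|/\rho\right) \end{equation}
is a Haj\l asz majorant of $g$. Indeed, if $d(z,z')\leq c\rho(z)$ with $c$ small, we use the usual pointwise estimate on a flat cylinder. Otherwise $d(z,z')\gtrsim\rho(z)+\rho(z')$. If $z,z'$ lie in the same cell, we use the second term of $G$. If they do not, then $d(z,z')\gtrsim1$ and we use $|g|\leq G$.

We need the one-dimensional Hardy inequalities for power weights, applied on the lines $y=$ constant. If $\ell_k=1$ and $1\leq r<d_k$, then
\begin{equation}\label{eq:H1} \int_{C_k}|g|^r\rho^{-r}\,d\mu\lesssim\int_{C_k}|Dg|^r\,d\mu. \end{equation}
If $r>d_k$ and $c_k$ is the mean of $g$ over $\{|x-2k|\leq\ell_k\eps_k\}$, then
\begin{equation}\label{eq:H2} \int_{\{|x-2k|\leq\ell_k\}}|g-c_k|^r\rho^{-r}\,d\mu\lesssim\int_{C_k}|Dg|^r\,d\mu. \end{equation}
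For (\ref{eq:H2}) one also uses the Poincar\'e inequality on that central piece. The constants depend only on $r$, on $\sup d_k$ and on a lower bound for $|r-d_k|$.

Finally, for $|k|$ large, let $g_k$ be the continuous function of $x$ which equals $1$ on $[2k+\ell_k\eps_k,2k+\frac12]$, vanishes outside $[2k,2k+1]$ and is affine in between. Then
\begin{equation}\label{eq:gk} N_q(g_k)\lesssim\eta_k\big(1+\ell_k^{1-q}\eps_k^{d_k-q}\big). \end{equation}
We write $P_t^\pm:=\{t\leq\pm(x-2k)\leq2t\}$.

\mb {\bf Proof of (1) : } Take $\ell_k=1$ and $\eps_k=\eta_k$. Choose $d_k\in K$ so that every element of a dense subset $K_0$ of $K$ occurs infinitely often.

Let $q\notin K$. On each cell we use (\ref{eq:H1}), with $c_k=0$, or (\ref{eq:H2}). The majorant (\ref{eq:G}) then satisfies $\|G\|_q\lesssim\|Dg\|_q$. Proposition \ref{prop:haj} gives $(Max_{s,q'})$ and $(Lu_{q,\sigma})$ for all $s$ and $\sigma$. The other two properties follow from Theorems \ref{thm:RR} and \ref{thm:int}.

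Let now $q=d_k\in K_0$ and $p_0<q<p_1$. Let $g_k=b+h$ and $\eps_k\leq t\leq1/4$. By (\ref{eq:H1}) and (\ref{eq:H2}), there is a constant $c$ such that
$$ \int_{P_t^\pm}\left(|b|^{p_0}+|h-c|^{p_1}\right)d\mu\lesssim t^{p_0}N_{p_0}(b)+t^{p_1}N_{p_1}(h). $$
On one of the two sets $P_t^\pm$ we have $|g_k-c|\geq1/2$, and both have measure $\simeq\eta_kt^q$. Hence $E_{1/t}^{p_0,p_1}(g_k)\gtrsim\eta_kt^q$. By (\ref{eq:power}), $\|g_k\|_X^q\gtrsim\eta_k\log(1/\eps_k)$, whereas $N_q(g_k)\lesssim\eta_k$. So $(I_{p_0,q,p_1})$ fails on $K_0\cap(p_0,p_1)$, and on $K\cap(p_0,p_1)$ by openness. Each of $(Max_{s,q'})$ and $(nhRR_q)$, $q<2$, implies such an identity. They therefore fail on $K$ as well. \findem

\noindent {\bf Proof of (2) : } Take $d_k=3/2$, $\ell_k=\eta_k^{1/2}$ and $\eps_k=1/\log(3+|k|)$. Use (\ref{eq:H2}) with $r=2$ on the sets $P_{\ell_k/2}^\pm$, which have measure $\simeq\eta_k\ell_k$. As above, we get $E^{0,2}_{1/\ell_k}(g_k)\gtrsim\eta_k\ell_k$. For $1<q<3/2$, (\ref{eq:gk}) gives $\ell_k^qN_q(g_k)=o(\eta_k\ell_k)$. So $(Lu_{q,2})$ fails, and so does $(nhRR_q)$.

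Now let $1<p_0<q<p_1<\infty$ and $g\in C_0^\infty$, and let $\bar g(x)$ be the mean of $g$ in $y$. The Poincar\'e inequality on circles of length $w\lesssim\rho$ gives $\|(g-\bar g)/\rho\|_q\lesssim\|Dg\|_q$. By (\ref{eq:G}) and Proposition \ref{prop:haj}, $E_\lambda^{p_0,p_1}(g-\bar g)\lesssim\lambda^{-q}N_q(g)$.

It remains to treat $\bar g$. For every $r>1$,
\begin{equation}\label{eq:Ar} \int_{2k-1}^{2k+1}(w/\eta_k)^{-1/(r-1)}\,dx\lesssim1+\ell_k\eps_k^{-1/(2r-2)}\lesssim1. \end{equation}
Let $(\chi_k)$ be a uniformly Lipschitz partition of unity on $\R$, with $\chi_k$ supported in $[2k-2,2k+2]$. Let $\tilde\chi_k$ be uniformly Lipschitz, equal to $1$ on that interval and supported in $[2k-3,2k+3]$. Set
$$ T(\psi_0,\psi_1)(x):=\sum_k\tilde\chi_k(x)\int_{-\infty}^x(\chi_k'\psi_0+\chi_k\psi_1)\,dt. $$
By (\ref{eq:Ar}) and H\"older's inequality, $T$ maps $L^r(w\,dx)^2$ boundedly into $W^{1,r}$ for every $r>1$. Moreover $T(\bar g,\bar g')=\bar g$. Cutting $(\bar g,\bar g')$ at height $\lambda$ and applying $T$ gives $E_\lambda^{p_0,p_1}(\bar g)\lesssim\lambda^{-q}N_q(g)$. We conclude by Lemma \ref{lem:dense} and Theorem \ref{thm:int}. \findem

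\subsection{Thin tori weakly attached to $\R^3$.}

\noindent {\bf Proof of (3) : } For each large integer $k$, let $\delta=1/k$ and $\eps=\delta^3$, and let $T_k:=(\R/\Z)\times(\R/\delta\Z)^2$ be the flat torus of volume $\delta^2$. Let $\gamma_k:\R/\Z\to\R^3$ parametrize by arclength a circle of length $1$ centered at $(k,0,0)$. For $0\leq j<k$, remove the balls of radius $\eps$ centered at $(j\delta,0,0)\in T_k$ and at $\gamma_k(j\delta)\in\R^3$. Join the two boundary spheres by a neck homothetic, with ratio $\eps$, to a fixed smooth model. Call $M$ the resulting complete manifold.

The identity of $\R^3$ and the maps $(t,\cdot)\mapsto\gamma_k(t)$ on the tori extend across the necks to a Lipschitz map $M\to\R^3$. Hence a ball $Q$ of radius $r$ meets $T_k$ only for $t$ in an arc of length $\lesssim r$, and
\begin{equation}\label{eq:vol} \mu(Q\cap T_k)\lesssim\min(r,1)\,\delta^2,\qquad\mu(Q)\simeq r^3. \end{equation}
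For the second estimate, note that near $T_k$ a ball of radius $r\leq\delta/10$ meets at most one neck. A ball of radius $r\geq C\delta$ contains a Euclidean ball of comparable radius, less the removed balls. So $M$ is doubling.

Let $U$ and $V$ be the neighbourhoods of a neck of width $10\eps$ and $\delta/10$. The sets $V$ are pairwise disjoint. Comparing the means of $g$ over dyadic annuli gives, for $1\leq r\leq2$,
\begin{equation}\label{eq:neck} \eps^{-r}\int_U|g|^r\,d\mu\lesssim\int_V|\nabla g|^r\,d\mu+\eps^{3-r}\delta^{-3}\int_V|g|^r\,d\mu\lesssim\int_V|Dg|^r\,d\mu. \end{equation}
The same estimate holds around the marked points of $\R^3$ and $T_k$ before the surgery.

Take a smooth partition of unity made of one function $\chi_0$ living on the Euclidean part, one function $\chi_k$ on each torus, and one function in each $U$. Take also slightly larger cut-off functions, equal to $1$ on their supports. We choose all the gradients supported in the sets $U$ and of size $O(1/\eps)$. By (\ref{eq:neck}), multiplication by these functions is bounded on $W^{1,r}$ for $1\leq r\leq2$, and the $r$-th powers of the norms of the pieces are summable.

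Each piece of $g\in C_0^\infty(M)$ is a function on one of the following spaces: $\R^3$, a torus $T_k$, or a closed manifold homothetic to a fixed one. In the last case we use the rescaled norm $\|\eps^{-1}|u|+|\nabla u|\,\|_r$. These spaces are uniformly doubling and satisfy a uniform $L^1$ Poincar\'e inequality. So they satisfy $(Lu_{q,2})$ uniformly for each $q\in(1,2)$, by Proposition \ref{prop:haj}. We multiply the approximants of the pieces by the larger cut-off functions and add them. This gives $(Lu_{q,2})$ on $M$. By Theorem \ref{thm:RR} for $q<2$, and by \cite{CJLL} for $q\geq2$, $(nhRR_q)$ holds for all $q\in(1,\infty)$.

Now let $p>2$ and $f:=\chi_k$. We have $\langle f,\chi_k\rangle\simeq\delta^2$ and $N_{p'}(\chi_k)\lesssim\delta^2+k\eps^{3-p'}\lesssim\delta^2$. Therefore
$$ \|f\|_{W^{-1,p}}\gtrsim\delta^{2/p}. $$
Let $Q$ be a ball of radius $r$ and $\varphi\in C_0^\infty(Q)$. The function $\chi_k\varphi$ lives on $T_k$, over an arc of length $\lesssim r$. The one-dimensional Poincar\'e inequality in $t$ and (\ref{eq:neck}) give $\|\chi_k\varphi\|_2\lesssim\min(r,1)\|D\varphi\|_2$. Put $\vartheta:=\mu(Q\cap T_k)/\mu(Q)$, so that $\vartheta\lesssim\delta^2/r^2$ by (\ref{eq:vol}). For $\tau\in(0,1)$ we obtain
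$$ \mu(Q)^{-1/2}\|f\|_{W^{-1,2}(Q)}\lesssim r^\tau\vartheta^{1/2}\lesssim\delta^\tau\vartheta^{(1-\tau)/2}. $$
Choose $\tau$ with $p(1-\tau)>2$. The maximal theorem then gives
$$ \|M_{S,2}f\|_p\lesssim\delta^\tau\left\|(M_{HL}\ind_{T_k})^{(1-\tau)/2}\right\|_p\lesssim\delta^{\tau+2/p}. $$
Letting $k\to\infty$, we see that $(Max_{2,p})$ fails. \findem

\begin{rem}{\rm The last example shows that $(Loc_{s,p})$ cannot be dropped from Theorem \ref{thm:max}, nor $(FK_{s'})$ from Corollary \ref{cor:main}. We do not know whether $(Loc_{s,p})$ can be replaced in Theorem \ref{thm:max} by a condition independent of $p$. The endpoint $s=1$ is not treated here.}
\end{rem}

\begin{thebibliography}{99}

\bibitem{A1} P.~Auscher. On $L^p$ estimates for square roots of second order elliptic operators on $\R^n$. {\em Publ. Mat.} {\bf 48}, 159--186, 2004.

\bibitem{AB} P.~Auscher and N.~Badr. Sobolev spaces on multiple cones. arXiv:0812.1146.

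\bibitem{AC} P.~Auscher and T.~Coulhon. Riesz transform on manifolds and Poincar\'e inequalities. {\em Ann. Sc. Norm. Super. Pisa} (5) {\bf 4}, 531--555, 2005.

\bibitem{Ba} N.~Badr. Real interpolation of Sobolev spaces. arXiv:0705.2216.

\bibitem{BB} N.~Badr and F.~Bernicot. New Calder\'on-Zygmund decompositions. arXiv:0911.1474.

\bibitem{BD} N.~Badr and G.~Dafni. An atomic decomposition of the Haj\l asz Sobolev space $M^1_1$ on manifolds. arXiv:0910.2895.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om. {\em Interpolation spaces. An introduction}. Springer, 1976.

\bibitem{B} F.~Bernicot. Maximal inequalities for dual Sobolev spaces $W^{-1,p}$ and applications to interpolation. arXiv:0812.3075.

\bibitem{CCFR} L.~Chen, T.~Coulhon, J.~Feneuil and E.~Russ. Riesz transform for $1\leq p\leq2$ without Gaussian heat kernel bound. {\em J. Geom. Anal.} {\bf 27}, 1489--1514, 2017.

\bibitem{CJLL} R.~Chen, R.~Jiang, B.~Li and H.-Q.~Li. The Coulhon-Duong conjecture for the Riesz transform on complete Riemannian manifolds. arXiv:2609.23503.

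\bibitem{CW} R.~Coifman and G.~Weiss. {\em Analyse harmonique non-commutative sur certains espaces homog\`enes}. Lecture Notes in Math. 242, Springer, 1971.

\bibitem{Ha} P.~Haj\l asz. Sobolev spaces on an arbitrary metric space. {\em Potential Anal.} {\bf 5}, 403--415, 1996.

\bibitem{HK} P.~Haj\l asz and P.~Koskela. Sobolev met Poincar\'e. {\em Mem. Amer. Math. Soc.} {\bf 145}, no.~688, 2000.

\bibitem{He1} D.~He. Sharp Riesz and reverse Riesz inequalities for degenerate elliptic operators of Grushin type. arXiv:2607.15599.

\bibitem{He2} D.~He. Riesz transform on complete Riemannian manifolds via harmonic annihilation. arXiv:2612.03371.

\bibitem{IS} T.~Iwaniec and C.~Sbordone. Weak minima of variational integrals. {\em J. Reine Angew. Math.} {\bf 454}, 143--161, 1994.

\bibitem{KZ} S.~Keith and X.~Zhong. The Poincar\'e inequality is an open ended condition. {\em Ann. of Math.} {\bf 167}, 575--599, 2008.

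\bibitem{OSS} Y.~Ouyang, D.~Spector and C.~B.~Stockdale. A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$. arXiv:2608.18068.

\bibitem{RW} R.~Rochberg and G.~Weiss. Derivatives of analytic families of Banach spaces. {\em Ann. of Math.} {\bf 118}, 315--347, 1983.

\bibitem{Sh} I.~Ya.~Shneiberg. Spectral properties of linear operators in interpolation families of Banach spaces. {\em Mat. Issled.} {\bf 9}, 214--229, 1974.

\end{thebibliography}

\end{document}
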